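\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Bounds on the Number of Maximal Cliques\\ in Scale-Free Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to a constant factor, the logarithm of the number of maximal cliques in inhomogeneous random graphs and in geometric inhomogeneous random graphs with power-law exponent $\tau<3$. Previously, Bl\"asius, Katzmann and Stegehuis gave super-polynomial lower bounds. We show that the number is $\exp(\Theta(n^{(3-\tau)/4}))$ with high probability, both without geometry and in the threshold model on the torus with the maximum norm. At positive temperature it jumps to $\exp(\Theta(n^{(3-\tau)/3}))$. More generally, we find the exact exponent for every dimension, every temperature and every $L^p$-norm, on the torus and on the cube. In all cases the logarithm is concentrated around its mean. For the one-dimensional threshold model on the torus, we also prove that the leading constant exists.
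\end{abstract}

\section{Introduction}

Many networks observed in practice combine two features: their degrees follow a power law, and neighbors of a vertex tend to be adjacent. The inhomogeneous random graph (IRG) of Chung and Lu~\cite{CL} reproduces the first feature by giving each vertex a random weight. The geometric inhomogeneous random graph (GIRG) of Bringmann, Keusch and Lengler~\cite{BKL} reproduces both by also giving each vertex a position. A temperature $T$ controls how strictly the edges follow the geometry.

This paper is about the number $M$ of inclusion-maximal cliques in these graphs. As maximal cliques can be listed in polynomial time per clique~\cite{TIAS}, this number determines the cost of listing them up to a polynomial factor. Bl\"asius, Katzmann and Stegehuis~\cite{BKS} discovered that $M$ is super-polynomial for power-law exponents $\tau\in(2,3)$, although the graphs are sparse. Their bounds cover the IRG, the GIRG on the torus with the maximum norm, and the GIRG on the Euclidean square. They left open to find upper bounds, which they expected to be close, and to treat other norms and cubes of higher dimension.

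We answer these questions. Table~\ref{tab:results} lists the exponents, and our findings are as follows.
\begin{itemize}
\item For the IRG, and for the GIRG on the torus or cube with any dimension $d$, any $T\ge0$ and any $L^p$-norm, we have $M=\exp(\Theta(n^\gamma))$ with high probability, for an explicit $\gamma$. The same holds for $\E[M]$. This covers all $\tau\in(1,3)$.
\item For the IRG and the threshold GIRG on the torus with the maximum norm, the exponent of~\cite{BKS} is correct once its $\varepsilon$ is removed. In the other cases treated there, the true exponent is larger. It is $\frac{3-\tau}{3}$ instead of $\frac{3-\tau}{5}$ on the torus with $T>0$. On the Euclidean square it is $\frac{3-\tau}{4}$ for $T=0$ and $\frac{3-\tau}{3}$ for $T>0$, instead of $\frac{3-\tau}{10}$.
\item In all these models, $\log M/\E[\log M]\to1$ in probability.
\item For the threshold GIRG on the one-dimensional torus, $n^{-(3-\tau)/4}\log M$ converges in probability to a positive constant (Theorem~\ref{thm:limit}).
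\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllclr}
\toprule
\multicolumn{3}{l}{Model} & Exponent $\gamma$ & Lower bound in \cite{BKS} & Reference\\
\midrule
IRG & & & $\frac{3-\tau}{4}$ & $\frac{3-\tau}{4}-\varepsilon$, for $\E[M]$ & Cor.~\ref{cor:irg}\\
\midrule
Torus & $p=\infty$ & $T=0$ & $\frac{3-\tau}{4}$ & $\frac{3-\tau}{4}-\varepsilon$ & Cor.~\ref{cor:torus}\\
 & & $T>0$ & $\frac{3-\tau}{3}$ & $\frac{3-\tau}{5}-o(1)$ & \\
 & $1\le p<\infty$ & $T=0$ & $\frac{d}{2d+2}(3-\tau)$ & & \\
 & & $T>0$ & $\frac{d+1}{2d+4}(3-\tau)$ & & \\
\midrule
Cube & $1<p<\infty$ & $T=0$ & $\frac{d}{2d+4}(3-\tau)$ & $\frac{3-\tau}{10}-\varepsilon$, for $d=p=2$ & Cor.~\ref{cor:cube}\\
 & & $T>0$ & $\frac{d+2}{2d+8}(3-\tau)$ & $\frac{3-\tau}{10}-\varepsilon$, for $d=p=2$ & \\
 & $p\in\{1,\infty\}$ & $T=0$ & $\frac{3-\tau}{6}$ & & \\
 & & $T>0$ & $\frac{3}{10}(3-\tau)$ & & \\
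\bottomrule
\end{tabular}
\caption{The exponent $\gamma$ with $M=\exp(\Theta(n^\gamma))$, and the exponents listed in Table~1 of~\cite{BKS}.}
\label{tab:results}
\end{table}

\paragraph{Discussion and Related Work.}
Apart from~\cite{BKS}, the closest work is by Yamaji~\cite{Yam}. For threshold hyperbolic random graphs, it places $\log M$ between $\Omega(n^{(3-\tau)/6})$ and $O(n^{(3-\tau)/6+\varepsilon})$, and it gives similar bounds for planar random geometric graphs. We obtain the same exponent $\frac{3-\tau}{6}$ for the threshold GIRG on an interval. The larger exponent on the circle comes from the kink of the distance function at the antipode. For Erd\H{o}s--R\'enyi graphs with constant edge probability, Bodini~\cite{Bod} recently found precise asymptotics. We know of no earlier matching upper bound for IRGs or GIRGs.

Like \cite{BKS} and \cite{Yam}, we get lower bounds from induced co-matchings among vertices in a narrow weight range. Yamaji's upper bounds combine the size of the largest co-matching with a theorem of Farber, Hujter and Tuza~\cite{FHT}, which loses a logarithmic factor. We instead count all co-matchings, using an inequality of Alekseev~\cite{Ale}. The count is a chaining argument in the style of metric entropy bounds, and on the cube it uses Dudley's approximation of convex bodies by polytopes~\cite{Dud}. The subdivision argument in Section~\ref{sec:limit} is modeled on Hammersley's for increasing subsequences~\cite{Ham}. Its tail bound uses the combinatorial entropies of Boucheron, Lugosi and Massart~\cite{BLM00,BLM09}.

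\paragraph{Notation and setting.}
All model parameters are fixed as $n\to\infty$, and implicit constants may depend on them. The letter $C$ denotes such a constant, which may change from line to line. We write $f\asymp g$ for $f=\Theta(g)$. An event holds with high probability (w.h.p.) if its probability tends to~$1$. Logarithms are natural unless indicated. The number of maximal cliques of a graph $G$ is $M(G)$, with $M(G)=1$ if $G$ has no vertices.

\section{Maximal Cliques and Co-Matchings}

A \emph{co-matching} in a graph $G$ is a set $P$ of disjoint non-adjacent pairs of vertices such that vertices from different pairs are always adjacent. We allow $P=\emptyset$. A co-matching is determined by its vertex set. For $S\subseteq V(G)$, let $Z_S(G)$ be the number of co-matchings in which every pair meets $S$.

Co-matchings control $M$ from both sides. The case $S=V(G)$ of part (iii) below is Alekseev's inequality~\cite{Ale}. We need the relative version for concentration.

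\begin{lemma}\label{lem:comb}
Let $G$ be a graph, $v\in V(G)$ and $S\subseteq V(G)$.
\begin{enumerate}[(i)]
\item $M(G-v)\le M(G)\le2M(G-v)$.
\item If $G$ has a co-matching with $k$ pairs, then $M(G)\ge2^k$.
\item $M(G)\le M(G-S)\,Z_S(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every maximal clique of an induced subgraph is the trace of a maximal clique of $G$. Hence $M$ is monotone under taking induced subgraphs. This gives the first inequality in (i). It also gives (ii), as the subgraph induced by the co-matching has $2^k$ maximal cliques.

The map $K\mapsto K\setminus\{v\}$ is injective on the maximal cliques of $G$. So for at most $M(G-v)$ of them, $K\setminus\{v\}$ is maximal in $G-v$. Any other $K$ contains $v$, and $K\setminus\{v\}$ is a maximal clique of $G[N(v)]$. This proves (i). For such a $K$, there is moreover a non-neighbor $u\neq v$ of $v$ that is adjacent to all of $K\setminus\{v\}$. Then $K\setminus\{v\}$ is a maximal clique of $G_{uv}=G[N(u)\cap N(v)]$. Summing over the non-neighbors $u$ gives
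\[
M(G)\le M(G-v)+\sum_{u}M(G_{uv}).
\]
Part (iii) is trivial for $S=\emptyset$. Otherwise take $v\in S$. By induction on $|V(G)|$ and monotonicity, the right-hand side is at most $M(G-S)\big(Z_S(G-v)+\sum_uZ_S(G_{uv})\big)=M(G-S)Z_S(G)$.
\end{proof}

\section{Geometric Inhomogeneous Random Graphs (GIRG)}\label{sec:girg}

To treat all variants at once, we allow a general \emph{ground space}. This is a metric space $\mathcal X$ of finite diameter $D_0$ with a probability measure $\vol$, such that closed balls satisfy $\vol(B(x,\rho))\le C\rho^d$. Fix $\tau\in(1,3)$, $\mu>0$ and $T\ge0$. Each of the $n$ vertices independently draws a position $x_v$ from $\vol$ and an independent weight $w_v$ with $\prob(w_v>w)=w^{1-\tau}$ for $w\ge1$. We call $r_v=(w_v/\sqrt{\mu n})^{1/d}$ the \emph{radius} and $(x_v,r_v)$ the \emph{type} of $v$. Given the types, edges are present independently with probability
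\begin{equation}\label{eq:puv}
p_{uv}=\min\Big\{\Big(\frac{w_uw_v}{\mu n\dist(x_u,x_v)^d}\Big)^{1/T},1\Big\}
=\min\Big\{\Big(\frac{r_ur_v}{\dist(x_u,x_v)}\Big)^{d/T},1\Big\}.
\end{equation}
For $T=0$, the vertices are adjacent if and only if $r_ur_v\ge\dist(x_u,x_v)$. We call the graph $G=G^{(n)}$ and write $M=M(G)$. Put
\[
m=n(\mu n)^{(1-\tau)/2}\asymp n^{(3-\tau)/2},\qquad\beta=d(\tau-1).
\]
The expected number of vertices with type in a given set is described by the measure
\begin{equation}\label{eq:nu}
\nu(\dd x,\dd r)=\beta m\,r^{-\beta}\vol(\dd x)\,\frac{\dd r}{r},\qquad r\ge(\mu n)^{-1/(2d)}.
\end{equation}

The geometry enters through a single number $\kappa\ge0$, via the following two conditions.
\begin{description}
\item[$(\mathrm U_\kappa)$] Let $B$ be a ball of radius $\Delta$, let $\eta\in(0,1]$, and consider finitely many functions $x\mapsto\lambda_i\dist(x,y_i)$ with $y_i\in\mathcal X$ and $\lambda_i\in(0,1]$. Then one can select at most $C\eta^{-\kappa}$ of them whose maximum is, everywhere on $B$, within $\eta\Delta$ of the maximum of all.
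\item[$(\mathrm L_\kappa)$] There are a set $Y\subseteq\mathcal X$ and a function $\phi\colon Y\to[1/C,C]$ such that the \emph{slack} $s(x,y)=1-\dist(x,y)/(\phi(x)\phi(y))$ is non-negative on $Y^2$. Moreover, for all small $\eta>0$,
\[
\sup_{x\in Y}\vol\{y\in Y:s(x,y)\le\eta\}\le C\eta^\kappa,\qquad
(\vol\otimes\vol)\{(x,y)\in Y^2:s(x,y)\le\eta\}\ge\eta^\kappa/C.
\]
\end{description}
Let $\sigma=0$ if $T=0$ and $\sigma=1$ if $T>0$, and set
\[
b=\kappa+\sigma,\qquad\alpha=\frac{b}{b+1}.
\]

\begin{theorem}\label{thm:main}
Suppose that the ground space satisfies $(\mathrm U_\kappa)$ and $(\mathrm L_\kappa)$, and that $b>0$. Then
\[
\E[\log M]\asymp\log\E[M]\asymp m^\alpha
\qquad\text{and}\qquad
\E\big|\log M-\E[\log M]\big|=O\big(m^{\alpha-\alpha^2/4}\big).
\]
In particular, $M=\exp(\Theta(n^\gamma))$ w.h.p., where $\gamma=\frac{3-\tau}{2}\alpha$.
\end{theorem}

We prove the upper bound in Section~\ref{sec:upper}, the lower bound in Section~\ref{sec:lower}, and concentration in Section~\ref{sec:conc}. We then compute $\kappa$ for the torus and the cube.

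\subsection{Upper Bound}\label{sec:upper}

We bound the expectation of $Z(z)=\sum_Pz^{|P|}$, where $P$ runs over the co-matchings of $G$ and $z\in(0,1]$. The plan is to list the vertices of a co-matching in blocks, so that each block confines the next one to a layer of types that is half as thick as before. First, we reduce to co-matchings in which radii and positions are roughly known.

In a non-adjacent pair $\{u,v\}$ with $r_u<r_v$, call $u$ \emph{light} and $v$ \emph{heavy}. The pair has \emph{class} $(R,Q)$ if $R$ and $Q$ are the powers of two with $r_u\in[R,2R)$ and $r_v\in[Q,2Q)$. As $r_ur_v<\dist(x_u,x_v)$, we have $R\le Q<D_0/R$. By~\eqref{eq:nu}, only $O(\log^2n)$ classes can occur. Let $Z_{R,Q}(z)$ be the part of $Z(z)$ that comes from co-matchings whose pairs all have class $(R,Q)$. Every co-matching splits into one co-matching per class. These have disjoint vertex sets, and the types and edges within disjoint vertex sets are independent. Therefore
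\begin{equation}\label{eq:product}
\E[Z(z)]\le\prod_{(R,Q)}\E[Z_{R,Q}(z)].
\end{equation}

Fix a class and a point $o\in\mathcal X$, and put
\[
A_1=B(o,16R^2)\times[R,2R),\qquad A_2=B(o,16RQ)\times[Q,2Q).
\]
A co-matching of this class is \emph{local at $o$} if its light types lie in $A_1$ and its heavy types lie in $A_2$. Let $L(o)$ be the expectation of $\sum_Pz^{|P|}$ over these co-matchings. The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
We have $\E[Z_{R,Q}(z)]\le e^{O(\log^2n)}\sup_oL(o)$.
\end{lemma}

Let $\theta=d\min\{3-\tau,\tau-1\}>0$ and $N=mR^\theta$. Then
\begin{equation}\label{eq:N}
mR^{-\beta}\vol(B(o,16R^2))=O(N),\qquad mQ^{-\beta}\vol(B(o,16RQ))=O(N).
\end{equation}
Indeed, the two quantities are $O(mR^{d(3-\tau)})$ and $O(mR^dQ^{d(2-\tau)})$, and $R<\sqrt{D_0}$. For the second one, use $Q\ge R$ if $\tau\ge2$ and $Q<D_0/R$ if $\tau<2$. In particular, $\nu(A_1\cup A_2)=O(N)$.

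For $j\ge1$, we say that a vertex $u\notin W$ is \emph{$j$-pinned} by a vertex set $W$ if its type lies in $A_1\cup A_2$, it is adjacent to all of $W$, and at least $2^{j\sigma}$ vertices $w\in W$ satisfy
\begin{equation}\label{eq:pinned}
\dist(x_u,x_w)>(1-2^{-j})\,r_ur_w.
\end{equation}

\begin{lemma}\label{lem:pinned}
Given the types of $W$, a vertex $u\notin W$ is $j$-pinned by $W$ with probability $O(2^{-j}N/n)$.
\end{lemma}

\begin{proof}
Put $\eta=2^{-j}$ and $t=2^{j\sigma}$. We may assume $|W|\ge t$. Fix the position $x$ of $u$, and let $g$ be the $t$-th largest of the numbers $\dist(x,x_w)/r_w$ with $w\in W$. A pinned vertex has radius $r<g/(1-\eta)$, so we may assume $g>0$. If $r<g$, then by~\eqref{eq:puv} the vertex is adjacent to all of $W$ with probability at most $(r/g)^{td/T}$ for $T>0$, and with probability $0$ for $T=0$. The integral of the probability of being pinned against $\dd r/r$ is thus at most
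\[
\log\frac1{1-\eta}+\frac{T}{td}=O(\eta).
\]
Integrating over $x$ with~\eqref{eq:nu} and~\eqref{eq:N} proves the claim.
\end{proof}

\begin{lemma}\label{lem:chain}
If $(\mathrm U_\kappa)$ holds and $b>0$, then $\log L(o)=O\big((\sqrt z\,N)^\alpha\big)$, uniformly in $o$, $z$ and the class.
\end{lemma}

\begin{proof}
Put $\Lambda=\sqrt z\,N$. If $\Lambda\le1$, we count all sets of vertices with types in $A_1\cup A_2$, with weight $\sqrt z$ per vertex. This gives $L(o)\le e^{C\Lambda}\le e^{C\Lambda^\alpha}$. So assume $\Lambda>1$, and let $J$ be the least integer with $2^{J(b+1)}\ge\Lambda$. Note that $2^{Jb}=O(\Lambda^\alpha)$.

We split the vertex set of a local co-matching into blocks $W_1,\dots,W_{J+1}$, some of which may be empty. For $j\le J$, the block $W_j$ is built in $2^{j\sigma}$ rounds. In each round we apply $(\mathrm U_\kappa)$ twice, to the ball $B(o,16RQ)$ with $\eta=2^{-j}/16$. We apply it once to the functions $(Q/r_v)\dist(\cdot,x_v)$ of the remaining heavy vertices $v$, and once to the functions $(R/r_u)\dist(\cdot,x_u)$ of the remaining light vertices $u$. Every pair containing a selected vertex is moved into $W_j$. Thus $|W_j|\le K_j:=C2^{jb}$. The block $W_{J+1}$ consists of all vertices that remain at the end.

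Suppose that a pair $\{u,v\}$, with $u$ light, survives a round for $W_j$. Since $\dist(x_u,x_v)>r_ur_v$, some heavy vertex $w$ selected in this round satisfies
\[
\frac{Q}{r_w}\dist(x_u,x_w)\ge\frac{Q}{r_v}\dist(x_u,x_v)-2^{-j}RQ>Q(1-2^{-j})r_u.
\]
This is~\eqref{eq:pinned}. The same argument applies to $v$, with a light vertex $w$. Different rounds select different vertices, and vertices of different pairs are adjacent. Hence every vertex of $W_{j+1}$ is $j$-pinned by $W_j$.

It now suffices to count sequences of disjoint vertex sets with these properties. Fix such sets, with sizes $k_j$. Reveal them in order, where for each block we reveal its types and its edges to the previous block. Given the past, the vertices of $W_j$ meet their requirement independently, each with probability at most $C2^{-j}N/n$. This follows from Lemma~\ref{lem:pinned} for $j\ge2$ and from~\eqref{eq:N} for $j=1$. There are at most $\prod_jn^{k_j}/k_j!$ choices for the sets. With $\lambda_j=C2^{-j}\Lambda$, we get
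\[
L(o)\le e^{\lambda_{J+1}}\prod_{j=1}^J\ \sum_{k\le K_j}\frac{\lambda_j^k}{k!}.
\]
For every $y\ge1$, the $j$-th sum is at most $y^{K_j}e^{\lambda_j/y}$. Choosing $y=2^{(J-j)(b+1)}$ bounds its logarithm by $C2^{jb}(J-j+1)$. As $b>0$, these terms add up to $O(2^{Jb})$. Also $\lambda_{J+1}=O(2^{Jb})$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $(\mathrm U_\kappa)$ holds and $b>0$, then $\log\E[Z(z)]=O(z^{\alpha/2}m^\alpha+\log^4n)$ uniformly in $z\in(0,1]$. In particular, $\log\E[M]=O(m^\alpha)$.
\end{theorem}

\begin{proof}
For each $R$ there are $O(1+\log(D_0/R^2))$ values of $Q$. So~\eqref{eq:product} and Lemmas~\ref{lem:local} and~\ref{lem:chain} give
\begin{equation}\label{eq:classsum}
\log\E[Z(z)]\le C\log^4n+Cz^{\alpha/2}m^\alpha\sum_{R}\big(1+\log(D_0/R^2)\big)R^{\theta\alpha}.
\end{equation}
The sum over all powers of two $R<\sqrt{D_0}$ converges. Finally, $M\le Z(1)$ by Lemma~\ref{lem:comb}(iii).
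\end{proof}

\subsection{Lower Bound}\label{sec:lower}

We look at a thin layer of vertices whose radius is just below $\phi$. We choose its width so that the complement graph on the layer has small constant average degree. The isolated edges of that graph form a co-matching.

\begin{theorem}\label{thm:lower}
If $(\mathrm L_\kappa)$ holds, then $\E[\log M]=\Omega(m^\alpha)$.
\end{theorem}

\begin{proof}
Let $\eta=(c_0/m)^{1/(b+1)}$ for a small constant $c_0>0$. The \emph{layer} consists of the types $(x,r)$ with $x\in Y$ and $1-2\eta\le r/\phi(x)\le1-\eta$. By~\eqref{eq:nu}, the positions of its vertices have intensity $\Theta(m\eta)$ with respect to $\vol$ on $Y$. Two types $(x,r)$ and $(y,r')$ in the layer with slack $s$ satisfy
\[
\frac{1-4\eta}{1-s}\le\frac{rr'}{\dist(x,y)}\le\frac{(1-\eta)^2}{1-s}.
\]
So they are non-adjacent with probability $O(\eta^\sigma)$ in any case, with probability $0$ if $s\ge4\eta$, and with probability $\Omega(\eta^\sigma)$ if $s\le\eta$.

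By $(\mathrm L_\kappa)$, the expected number of non-adjacent pairs in the layer is $\Omega((m\eta)^2\eta^{b})=\Omega(m^\alpha)$. Condition on the types of such a pair and on its non-adjacency. The expected number of other vertices in the layer that are non-adjacent to one of its two vertices is at most $Cm\eta^{b+1}=Cc_0$. This is at most $1/2$ for small $c_0$, so with probability at least $1/2$ there is no such vertex. The pairs with this property form a co-matching of expected size $\Omega(m^\alpha)$, and Lemma~\ref{lem:comb}(ii) applies.
\end{proof}

\subsection{Concentration}\label{sec:conc}

We show that $\log M$ has small variance after deleting a suitable small fraction of the vertices, and that this deletion changes $\log M$ only slightly. We use the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} in the following form. If $Y$ is a square-integrable function of independent variables $X_1,\dots,X_j$, and $Y^{(i)}$ is a function of all of them except $X_i$, then $\operatorname{Var}Y\le\sum_i\E[(Y-Y^{(i)})^2]$.

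\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first claim follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, since $\E[\log M]\le\log\E[M]$.

Let $G_j$ be the subgraph induced by the vertices $1,\dots,j$, and put $Y_j=\log M(G_j)$ and $y_j=\E[Y_j]$. Let $X_i$ consist of the type of $i$ and independent uniform variables that decide its edges to $1,\dots,i-1$. Then $G_j-i$ does not depend on $X_i$, and $0\le Y_j-\log M(G_j-i)\le1$ by Lemma~\ref{lem:comb}(i). As the vertices are exchangeable, $\operatorname{Var}Y_j\le j(y_j-y_{j-1})$.

Let $\varepsilon\in(0,1/2]$. The last $\lceil\varepsilon n\rceil$ increments $y_j-y_{j-1}$ sum to at most $y_n$. So there is a $j\ge(1-\varepsilon)n$ with $\operatorname{Var}Y_j\le y_n/\varepsilon$. By Lemma~\ref{lem:comb}(iii) with $S=\{j+1,\dots,n\}$, we have $0\le Y_n-Y_j\le\log Z_S(G)$. By exchangeability, $\E[Z_S(G)]$ does not change if $S$ is replaced by an independent uniformly random set of the same size. Such a set meets each of $k$ given disjoint pairs with probability at most $(2\varepsilon)^k$. Hence $y_n-y_j\le\log\E[Z(2\varepsilon)]$, and Theorem~\ref{thm:upper} yields
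\[
\E|Y_n-y_n|\le\E|Y_j-y_j|+2(y_n-y_j)=O\big(\sqrt{m^\alpha/\varepsilon}+\varepsilon^{\alpha/2}m^\alpha+\log^4n\big).
\]
Choosing $\varepsilon=m^{-\alpha/2}$ proves the second claim. The last claim follows by Markov's inequality.
\end{proof}

\subsection{GIRG on the Torus}

We now take $\mathcal X=\mathbb R^d/\mathbb Z^d$ with the uniform measure and the metric induced by the $L^p$-norm.

\begin{corollary}\label{cor:torus}
On the torus, Theorem~\ref{thm:main} applies with $\kappa=d$ for $1\le p<\infty$, and with $\kappa=1$ for $p=\infty$.
\end{corollary}

\begin{proof}
The functions in $(\mathrm U_\kappa)$ are $1$-Lipschitz. Cover $B$ by $O(\eta^{-d})$ balls of radius $\eta\Delta/2$, and select a maximizing function at each center. This proves $(\mathrm U_d)$. For $p=\infty$, the distance is the maximum of $d$ distances on the circle. Applying the one-dimensional case to each coordinate and taking the union of the selections proves $(\mathrm U_1)$.

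For $(\mathrm L_\kappa)$, let $Y=\mathcal X$ and $\phi=\sqrt{D_0}$. For fixed $x$ and uniform $y$, let $z_i$ be twice the circular distance between their $i$-th coordinates. The $z_i$ are independent and uniform on $[0,1]$. For $p=\infty$, the event $s\le\eta$ means $\max_iz_i\ge1-\eta$, which has probability $\Theta(\eta)$. For $p<\infty$, it means $\sum_iz_i^p\ge d(1-\eta)^p$. This holds if all $z_i\ge1-\eta$, and it forces all $z_i\ge1-dp\eta$. So it has probability $\Theta(\eta^d)$.
\end{proof}

\subsection{GIRG on the Cube}

Next, let $\mathcal X=[-\frac12,\frac12]^d$ with the uniform measure and the $L^p$-norm $\|\cdot\|$. Here distance functions are convex, so fewer of them suffice in $(\mathrm U_\kappa)$. The following lemma is Dudley's argument~\cite{Dud}, stated for functions. In this subsection $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:dudley}
Let $B\subseteq\mathbb R^k$ have diameter at most $\Delta$. Consider a family of convex $L$-Lipschitz functions on $\mathbb R^k$ whose maximum is attained at every point of $B$. For $\eta\in(0,1]$, one can select $O_k(\eta^{-k/2})$ of them whose maximum is, everywhere on $B$, within $\eta L\Delta$ of the maximum of all.
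\end{lemma}

\begin{proof}
Rescale so that $L=\Delta=1$. For $x\in B$, choose a function $f_x$ that is maximal at $x$, and a subgradient $\xi_x$ of $f_x$ at $x$. The points $x+\xi_x$ form a set of diameter at most $3$. Split it into $O_k(\eta^{-k/2})$ parts of diameter at most $\sqrt\eta$, and select one function $f_y$ from each part. If $x$ belongs to the part of $y$, then
\[
f_y(x)\ge f_y(y)+\langle\xi_y,x-y\rangle\ge f_x(y)+\langle\xi_y,x-y\rangle\ge f_x(x)-\langle\xi_x-\xi_y,x-y\rangle.
\]
The last inner product is at most $\frac14|(x+\xi_x)-(y+\xi_y)|^2\le\eta$.
\end{proof}

\begin{corollary}\label{cor:cube}
On the cube, Theorem~\ref{thm:main} applies with $\kappa=d/2$ for $1<p<\infty$, and with $\kappa=1/2$ for $p\in\{1,\infty\}$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:dudley} with $k=d$ gives $(\mathrm U_{d/2})$. For $p\in\{1,\infty\}$, the norm is the maximum of finitely many linear functionals $\langle\xi,\cdot\rangle$. For each of them, $\lambda_i\langle\xi,x-y_i\rangle$ is an affine function of the single variable $\langle\xi,x\rangle$. Applying the lemma with $k=1$ for each $\xi$ and taking the union of the selections gives $(\mathrm U_{1/2})$.

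For $(\mathrm L_\kappa)$, choose a compact piece $\Sigma$ of the unit sphere of $\|\cdot\|$, with non-empty relative interior and $\|\cdot\|$-diameter at most $1$. For $p\in\{1,\infty\}$ we choose it inside one facet, and otherwise inside the open positive orthant. Put
\[
Y_+=\{a\omega:\tfrac18\le a\le\tfrac12,\ \omega\in\Sigma\},\qquad Y=Y_+\cup(-Y_+),\qquad\phi(x)=\sqrt{\tfrac14+4\|x\|^2}.
\]
For $x,y\in Y$ with $a=\|x\|$ and $a'=\|y\|$, we have $\phi(x)^2\phi(y)^2=(a+a')^2+(\frac14-4aa')^2$. Hence $s\ge0$ and
\begin{equation}\label{eq:slack}
s(x,y)\asymp\Big(a'-\frac1{16a}\Big)^2+\big(a+a'-\|x-y\|\big).
\end{equation}
If $x$ and $y$ both lie in $Y_+$ or both in $-Y_+$, then $\|x-y\|\le|a-a'|+\min\{a,a'\}$, so the second term is at least $1/8$. By symmetry, it remains to consider $x=a\omega$ and $y=-a'\omega'$ with $\omega,\omega'\in\Sigma$. Note that $1/(16a)\in[\frac18,\frac12]$.

For $p\in\{1,\infty\}$, the second term of~\eqref{eq:slack} vanishes, because $\omega$ and $\omega'$ lie in a common facet. So the points $y$ with $s(x,y)\le\eta$ have volume $\Theta(\eta^{1/2})$.

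For $1<p<\infty$, the Hessian of $F(x)=\sum_ix_i^p$ lies between two positive multiples of the identity on the convex hull of $\Sigma$. The point $\omega''=(a\omega+a'\omega')/(a+a')$ is a convex combination with coefficients in $[\frac15,\frac45]$. Since $F(\omega)=F(\omega')=1$, we get $1-F(\omega'')\asymp|\omega-\omega'|^2$. The second term of~\eqref{eq:slack} equals $(a+a')(1-F(\omega'')^{1/p})$ and thus has the same order. It follows that $s(x,y)\asymp|y-x^*|^2$, where $x^*=-\omega/(16a)$. So the points $y$ with $s(x,y)\le\eta$ have volume $O(\eta^{d/2})$ for every $x$. They have volume $\Omega(\eta^{d/2})$ for all $x$ in a fixed closed ball in the interior of $Y_+$, as then $x^*$ stays away from the boundary of $-Y_+$.
\end{proof}

\section{Inhomogeneous Random Graphs (IRG)}

The IRG has the same weights, but no positions. Vertices $u$ and $v$ are adjacent independently with probability $\min\{w_uw_v/(\mu n),1\}$. It is a degenerate case of the model above.

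\begin{corollary}\label{cor:irg}
The conclusions of Theorem~\ref{thm:main} hold for the IRG with $\alpha=1/2$. In particular, $M=\exp(\Theta(n^{(3-\tau)/4}))$ w.h.p.
\end{corollary}

\begin{proof}
Take $\mathcal X=[0,1]$ with Lebesgue measure, $\dist(x,y)=1$ for $x\ne y$, and $d=T=1$. Then~\eqref{eq:puv} almost surely defines the IRG. Balls of radius less than $1$ have measure zero, so this is a ground space. For $(\mathrm U_0)$, select a function with the largest $\lambda_i$, and a function that is maximal at the point $y_i$. These two give the exact maximum everywhere. Condition $(\mathrm L_0)$ holds with $Y=\mathcal X$ and $\phi=1$. Thus $b=1$.
\end{proof}

\section{The Leading Constant in Dimension One}\label{sec:limit}

In this section $T=0$, and the ground space is the circle $\mathbb T=\mathbb R/\mathbb Z$ with distance $|x-y|$. So $\alpha=1/2$.

\begin{theorem}\label{thm:limit}
For the threshold GIRG on the one-dimensional torus, there is a constant $c^*=c^*(\tau)\in(0,\infty)$ such that $m^{-1/2}\log M\to c^*$ in probability.
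\end{theorem}

Write $F_n=\E[\log M(G^{(n)})]$. By Corollary~\ref{cor:torus}, it suffices to show that $F_n/\sqrt m$ converges. We first find a deterministic family of small regions of types that accounts for almost all of $F_n$. We then subdivide these regions to carry this value over to every much larger graph. The limit does not depend on $\mu$, since the final argument also applies when the two graphs have different values of $\mu$.

It is convenient to replace the radius by the \emph{height} $a=\log(\sqrt2\,r)$. In these coordinates $\nu$ has density $\lambda(a)=\beta2^{\beta/2}me^{-\beta a}$. Let $\bar x=x+\frac12$ and $c(z)=\log(1-2z)$. Types $(x,a)$ and $(y,a')$ are adjacent if and only if
\[
a+a'\ge c(|x-\bar y|).
\]
We use that $c(z)=-2z-O(z^2)$ near $0$, and that $c(z+z')\le c(z)-2z'$ for $z,z'\ge0$ with $z+z'\le\frac12$. For a set $W$ of types, $G[W]$ is the subgraph induced by the vertices with type in $W$.

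Fix $H>0$, on which implicit constants may now depend, and let $G^H=G[\mathbb T\times[-H,H]]$. A \emph{profile} is a function $\phi\colon\mathbb T\to[-H,H]$ with
\begin{equation}\label{eq:profile}
\phi(x)=\max_y\big\{c(|x-y|)-\phi(\bar y)\big\}\qquad\text{for all }x.
\end{equation}
A point $x$ with $\phi(x)+\phi(\bar x)=0$ is a \emph{contact point}.

Split $[0,\frac12]$ and $[\frac12,1]$ each into $\lceil m^{0.45}\rceil$ closed cells of equal length $\ell$. For each cell that contains contact points, its \emph{contact arc} $I$ is the smallest subinterval containing them. Its antipode $\bar I$ is a contact arc as well. For $x\in I$, put
\[
\phi^-(x)=\max_{e}\{\phi(e)-2|x-e|\},\qquad\phi^+(x)=\min_{e}\{\phi(e)+2|x-e|\},
\]
where $e$ runs over the endpoints of $I$. Outside the contact arcs, put $\phi^\pm=\phi$. We ignore the finitely many cell boundaries, which almost surely carry no vertex. The \emph{diamond} over $I$ is
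\[
D_I=\{(x,a):x\in I,\ \phi^-(x)<a<\phi^+(x)\}.
\]
It is empty or an open parallelogram with sides of slope $\pm2$. The mirror map $(x,a)\mapsto(\bar x,-a)$ sends $D_I$ to $D_{\bar I}$. Let $W_\phi$ be the union of all diamonds. The following facts are proved in Appendix~\ref{app:profiles}.

\begin{lemma}\label{lem:profiles}
\begin{enumerate}[(i)]
\item For every maximal clique $K$ of $G^H$, there is a profile $\phi$ such that $K$ consists of the vertices $v$ of $G^H$ with $a_v\ge\phi(x_v)$.
\item Every profile $\phi$ is $O(1)$-Lipschitz, and $e^\phi$ is convex on each open arc without contact points.
\item We have $\phi^--O(\ell^2)\le\phi\le\phi^++O(\ell^2)$.
\item Types in $D_I$ and $D_J$ are adjacent whenever $J\ne\bar I$, including the case $J=I$.
\end{enumerate}
\end{lemma}

We need a strong tail bound for each $W_\phi$. We use the following case of~\cite[Theorem~1]{BLM09}. Let $Y\ge0$ be a function of independent variables $X_i$, and let $Y^{(i)}$ be its infimum over the value of $X_i$. If $Y-Y^{(i)}\le1$ for all $i$ and $\sum_i(Y-Y^{(i)})\le2Y$, then
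\begin{equation}\label{eq:tail}
\prob(Y\ge\E[Y]+t)\le\exp\Big(-\frac{t^2}{4\E[Y]+4t}\Big)\qquad\text{for all }t>0.
\end{equation}

\begin{lemma}\label{lem:tail}
For every fixed profile $\phi$, the variable $Y=\log_2M(G[W_\phi])$ satisfies~\eqref{eq:tail}.
\end{lemma}

\begin{proof}
The variable $Y$ is a function of the $n$ types. By Lemma~\ref{lem:comb}(i), $Y^{(v)}$ is obtained by deleting $v$, and $Y-Y^{(v)}\le1$. By Lemma~\ref{lem:profiles}(iv), the vertices of $G[W_\phi]$ in the two half circles form cliques $V_1$ and $V_2$. The map $K\mapsto K\cap V_1$ is then a bijection from the maximal cliques to the family $\mathcal F$ of common neighborhoods in $V_1$ of subsets of $V_2$. Deleting $v\in V_1$ turns $\mathcal F$ into $\mathcal F_v=\{F\setminus\{v\}:F\in\mathcal F\}$. The Loomis--Whitney inequality $|\mathcal F|^{|V_1|-1}\le\prod_{v\in V_1}|\mathcal F_v|$ gives $\sum_{v\in V_1}(Y-Y^{(v)})\le Y$. The same holds for $V_2$.
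\end{proof}

\begin{lemma}\label{lem:capture}
There are numbers $\varepsilon_H$ with $\varepsilon_H\to0$ as $H\to\infty$ and the following property. For fixed $H$ and each $n$, some deterministic profile $\psi$ satisfies
\[
\E[\log M(G[W_\psi])]\ge F_n-(\varepsilon_H+o(1))\sqrt m.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices outside $G^H$. The heights of a non-adjacent pair have negative sum. So if the pair meets $S$, its light vertex has height below $-H$, and its class has $R\le e^{-H}$. Keeping only these classes in~\eqref{eq:product} and~\eqref{eq:classsum} gives $\log\E[Z_S(G)]\le\varepsilon_H\sqrt m+O(\log^4n)$ with $\varepsilon_H\to0$. By Lemma~\ref{lem:comb}(iii), Markov's inequality and Theorem~\ref{thm:main}, w.h.p.
\begin{equation}\label{eq:truncate}
\log M(G^H)\ge F_n-(\varepsilon_H+o(1))\sqrt m.
\end{equation}

Next we discretize the profiles at precision $\delta=m^{-0.51}$. Note that $\ell^2\le\delta\le\ell$ for large $n$. For each cell, record whether it has a contact arc. If so, record its endpoints and the values of $\phi$ there, up to error $\delta$. What is left of a cell consists of at most two arcs without contact points. On each of them, apply Lemma~\ref{lem:dudley} to the supporting lines of $e^\phi$. This approximates $e^\phi$ within $O(\delta)$ by the maximum of $O(\sqrt{\ell/\delta})$ affine functions, whose coefficients we record up to error $\delta$. In total we record $O((\ell\delta)^{-1/2})=O(m^{0.48})$ bounded numbers. By Lemma~\ref{lem:profiles}(ii), they determine $\phi^+$ and $\phi^-$ up to $O(\delta)$. Choose one profile for each record that occurs, and call this set $\Phi$. Then $\log|\Phi|=O(m^{0.48}\log m)$. By Lemma~\ref{lem:profiles}(iii), for every profile $\phi$ there is a $\psi\in\Phi$ with
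\begin{equation}\label{eq:bracket}
\psi^--C\delta\le\phi\le\psi^++C\delta.
\end{equation}

Let $N_\psi$ be the number of vertices of $G^H$ within vertical distance $C\delta$ of the graph of $\psi^+$ or $\psi^-$. It is binomial with mean $O(m\delta)=O(m^{0.49})$. Consider the maximal cliques $K$ of $G^H$ that have a profile satisfying~\eqref{eq:bracket} for a given $\psi$. A vertex outside $W_\psi$ that is not counted by $N_\psi$ lies above $\psi^++C\delta$ or below $\psi^--C\delta$, so its membership in $K$ is determined. Hence there are at most $2^{N_\psi}$ options for the part of $K$ outside $W_\psi$. Given this part, the rest of $K$ is a maximal clique of a fixed induced subgraph of $G[W_\psi]$. Therefore
\[
M(G^H)\le\sum_{\psi\in\Phi}2^{N_\psi}M(G[W_\psi]).
\]
Since $\E[2^{N_\psi}]\le e^{\E[N_\psi]}$, w.h.p.\ $\sum_\psi2^{N_\psi}=\exp(O(m^{0.49}))$. Moreover, $\E[\log M(G[W_\psi])]\le F_n=O(\sqrt m)$. So by Lemma~\ref{lem:tail}, $\log M(G[W_\psi])$ exceeds its mean by $m^{0.499}$ with probability $\exp(-\Omega(m^{0.498}))$. A union bound over $\Phi$ shows that w.h.p.
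\[
\log M(G^H)\le\max_{\psi\in\Phi}\E[\log M(G[W_\psi])]+o(\sqrt m).
\]
Comparing this with~\eqref{eq:truncate} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $H$ and a large $n$, and take $\psi$ from Lemma~\ref{lem:capture}. Write $D^*$ for the mirror image of a set $D$ of types. If a graph is split into parts that are completely joined to each other, then $M$ is the product of its values on the parts. So by Lemma~\ref{lem:profiles}(iv),
\begin{equation}\label{eq:join}
\log M(G[W_\psi])=\sum_D\log M(G[D\cup D^*]),
\end{equation}
where $D$ runs over the $O(1/\ell)$ non-empty diamonds above $[0,\frac12]$.

We compare the terms with a reference model. Place independent red and blue Poisson processes with intensities $\Lambda$ and $\Lambda'$ in the unit square. Join all pairs of points, except when a blue point exceeds a red point in both coordinates. Let $f(\Lambda,\Lambda')$ be the expectation of $\log M$ for this graph.

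Let $n'\ge n$, let $m'$ be the corresponding value of $m$, and put $k=\lfloor\sqrt{m'/m}\rfloor$. Assume $m'\le(1+\ell)k^2m$, which holds for $n'=n$ and for all sufficiently large $n'$. Let $D$ be a diamond with area $|D|$ whose center has height $a_0$, and let $E\subseteq D$ be a copy of $D$ scaled by $1/k$. We claim that
\begin{equation}\label{eq:flat}
\E\big[\log M(G^{(n')}[E\cup E^*])\big]=f\big(\lambda(a_0)|D|,\lambda(-a_0)|D|\big)+O(1),
\end{equation}
where $\lambda$ is the density for $G^{(n)}$ and the error is uniform in $n$ and $n'$.

To see this, color the vertices in $E$ red, and represent the vertices in $E^*$ by their mirror images in $E$, colored blue. Vertices of the same color are adjacent. A red $(x,a)$ and a blue $(y,a')$ are non-adjacent if and only if
\begin{equation}\label{eq:redblue}
a'-a>-c(|x-y|)=2|x-y|+O(\ell^2/k^2).
\end{equation}
In the coordinates $a+2x$ and $a-2x$, the set $E$ is a rectangle, and $a'-a>2|x-y|$ is the rule of the reference model. The expected number of pairs on which the two rules differ is $O(m'^2(\ell/k)^5)=O(m^2\ell^5)=O(1)$.

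The red and blue points have densities $k^2\lambda(\pm a_0)(1+O(\ell))$, and their expected number is $O(m\ell^2)$. We can therefore couple them with the Poisson processes so that the expected number of unmatched points is $O(m\ell^3+(m\ell^2)^2/n')=O(1)$. The first term accounts for the densities, and the second for replacing binomial counts by Poisson counts. After deleting the unmatched points and the pairs on which the rules differ, the two graphs agree. Lemma~\ref{lem:comb}(i) now gives~\eqref{eq:flat}.

Finally, replace each $D$ by $k$ copies $E_1,\dots,E_k\subseteq D$ scaled by $1/k$, placed corner to corner along the segment from the left corner of $D$ to its right corner. Points in different copies satisfy $|a'-a|<2|x-y|\le-c(|x-y|)$. By~\eqref{eq:redblue} and Lemma~\ref{lem:profiles}(iv), all the sets $E_i\cup E_i^*$, over all $i$ and $D$, are completely joined to each other. Applying~\eqref{eq:flat} for both $n'$ and $n$, together with~\eqref{eq:join}, we obtain
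\[
F_{n'}\ge k\Big(\E\big[\log M(G^{(n)}[W_\psi])\big]-O(1/\ell)\Big)\ge k\big(F_n-(\varepsilon_H+o(1))\sqrt m\big),
\]
where $o(1)$ refers to $n\to\infty$. Letting $n'\to\infty$ gives $\liminf_{n'}F_{n'}/\sqrt{m'}\ge F_n/\sqrt m-\varepsilon_H-o(1)$. Now take the upper limit in $n$ and let $H\to\infty$. This shows that $F_n/\sqrt m$ converges. The limit is positive and finite by Corollary~\ref{cor:torus}.
\end{proof}

\section{Conclusion and Discussion}

We have found the order of $\log M$ in the IRG and in the GIRG on the torus and the cube, for all dimensions, temperatures and $L^p$-norms. The geometry enters only through the number $\kappa$, and any positive temperature has the effect of increasing $\kappa$ by one. In particular, on the torus with the maximum norm, positive temperature gives far more maximal cliques than either the threshold model or the IRG.

The restriction to $\tau<3$ is necessary. Let $\tau\ge3$, and consider the IRG or a GIRG with $T<1$. Averaged over positions, vertices of weights $w$ and $w'$ are adjacent with probability $O(ww'/n)$. So the number $X$ of heavier neighbors of a vertex of weight $w$ is binomial with mean $O(w^{3-\tau})=O(1)$. Counting cliques by their lightest vertex gives $\E[M]\le n\E[2^X]=O(n)$.

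We expect that $n^{-\gamma}\log M$ converges in every row of Table~\ref{tab:results}. We have proved this only for the threshold model on the circle, and our argument does not give the value of the constant. By Theorem~\ref{thm:main}, what is missing in the other cases is the convergence of $n^{-\gamma}\E[\log M]$. For the IRG and for $T>0$, this leads to counting maximal independent sets in sparse random graphs, where the subdivision argument is not available.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

\begin{proof}
Call a vertex pair $\{u,v\}$ \emph{long} if $\dist(x_u,x_v)\ge2r_ur_v$. A long pair is an edge with probability at most $q=2^{-d/T}$, where $q=0$ for $T=0$. Let $h$ be the least positive integer with $q^h\le n^{-2}$, so $h=O(\log n)$. Call a co-matching of class $(R,Q)$ \emph{clustered} if, for some light vertex $u_0$, the ball $B(x_{u_0},8R^2)$ contains at least $h$ of its light vertices.

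Consider first co-matchings with $k$ pairs that are not clustered. There are at most $n^{2k}$ of them. If $k\ge5h$, the light vertices span at least $k(k-h)/2\ge2hk$ long pairs, and all of these must be edges. So for $k\ge5h$, the expected number is at most $n^{2k}q^{2hk}\le n^{-2k}$. In total, these co-matchings contribute $e^{O(\log^2n)}$.

In a clustered co-matching, put $o=x_{u_0}$ and choose $h$ light vertices in $B(o,8R^2)$, including $u_0$. Call them \emph{anchors}. Every other pair either is local at $o$ or contains an \emph{outlier}, that is, a light vertex outside $B(o,16R^2)$ or a heavy vertex outside $B(o,16RQ)$. The distance from an outlier to each anchor exceeds $8R^2$ or $8RQ$, respectively. So an outlier forms long pairs with all $h$ anchors, and yet is adjacent to them. Given the types of the anchors, a fixed vertex does so with probability at most $q^h\le n^{-2}$.

There are at most $n^{2h}$ choices for the anchors and their partners, and at most $n^{2l}/l!$ choices for $l$ outliers with their partners. Given the types of the anchors, the events for the outliers and the event that a further disjoint vertex set is a local co-matching are independent. As $z\le1$, the clustered co-matchings contribute at most
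\[
n^{2h}\sum_{l\ge0}\frac{n^{2l}n^{-2l}}{l!}\,\sup_oL(o)=e\,n^{2h}\sup_oL(o).
\]
The empty co-matching shows that $L(o)\ge1$, and the claim follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:profiles}}\label{app:profiles}

\begin{proof}
(i) The types of $K$, together with all types of height $H$, are pairwise adjacent. Extend them to an inclusion-maximal set $\mathcal K\subseteq\mathbb T\times\mathbb R$ of pairwise adjacent types. By maximality, $(x,a)\in\mathcal K$ if and only if
\[
a\ge\phi(x):=\sup\{c(|x-\bar y|)-a':(y,a')\in\mathcal K\}.
\]
Since $(x,H)$ and $(\bar x,H)$ lie in $\mathcal K$, we have $|\phi(x)|\le H$. Moreover,
\begin{equation}\label{eq:expphi}
e^{\phi(x)}=\sup_y2|x-y|\,e^{-\phi(y)}.
\end{equation}
So $\phi$ is continuous, the supremum is attained, and $\phi$ is a profile. Every vertex of $G^H$ with type in $\mathcal K$ is adjacent to all other vertices of $K$, and hence belongs to $K$.

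(ii) Every profile satisfies~\eqref{eq:expphi}, which gives the Lipschitz bound. If $x$ is not a contact point, then a maximizer $y$ in~\eqref{eq:expphi} is neither $\bar x$ nor $x$. The corresponding function is then affine near $x$, and it touches $e^\phi$ from below at $x$. A continuous function with this property at every point of an open interval is convex.

(iii) Let $x$ lie in a contact arc $I$, and let $e$ be an endpoint of $I$. As $\phi(\bar e)=-\phi(e)$, equation~\eqref{eq:profile} gives $\phi(x)\ge\phi(e)+c(|x-e|)$. This proves the lower bound. It also shows that the values of $\phi$ at the two endpoints differ by at most $2|I|+O(\ell^2)$, and hence $\phi^-\le\phi^++O(\ell^2)$.

For the upper bound, let $y$ attain the maximum in~\eqref{eq:profile} for $x$. Using~\eqref{eq:profile} at $e$, we get
\[
\phi(x)\le\phi(e)+c(|x-y|)-c(|e-y|).
\]
If $y\in I$, this is at most $\phi(e)+2|x-e|+O(\ell^2)$ for both endpoints $e$, as required. If $y\notin I$, choose the endpoint $e$ that lies on a shortest path from $x$ to $y$. Then $\phi(x)\le\phi(e)-2|x-e|\le\phi^-(x)\le\phi^+(x)+O(\ell^2)$.

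(iv) Let $(x,a)\in D_I$ and $(y,a')\in D_J$. The arcs $I$ and $\bar J$ have disjoint interiors. So a shortest path from $x$ to $\bar y$ passes through an endpoint $e$ of $I$ and then through $\bar g$, where $g$ is an endpoint of $J$. Thus $|x-\bar y|=|x-e|+|e-\bar g|+|y-g|$, and
\begin{align*}
a+a'&>\phi(e)+\phi(g)-2|x-e|-2|y-g|\\
&\ge c(|e-\bar g|)-2|x-e|-2|y-g|\ \ge\ c(|x-\bar y|).\qedhere
\end{align*}
\end{proof}

\end{document}
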